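\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
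\end{center}

\centerline{\Large\bf Simple modules for the double Burnside ring}
\smallskip
\centerline{\Large\bf in coprime characteristic}
\vspace{1cm}

\begin{footnotesize}
\noindent{\bf Abstract:} Let $G$ be a finite group and let $k$ be a field of characteristic $p>0$ not dividing~$|G|$. We classify the simple modules for the double Burnside ring $kB(G,G)$ and give a closed formula for their dimensions. Equivalently, we compute the evaluation at $G$ of every simple biset functor. Such a functor is usually labelled by its minimal group. We show that in characteristic~$p$ it also has a maximal group~$U$, an extension of the minimal group by a product of chief factors. The functor is cut out of $kB(-,U)$ by a diagonal bilinear form, and its evaluations are direct sums of relative traces in a simple $k\Out(U)$-module.

\bigskip
\noindent{\bf AMS Subject Classification:} 19A22, 20C20, 20J15.\par
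\noindent{\bf Key words:} biset functor, double Burnside ring, simple module, chief factor, $B$-group.
\end{footnotesize}

\section{Introduction}

Let $G$ be a finite group. The double Burnside ring $B(G,G)$ is finitely generated as an abelian group, so each of its simple modules is a vector space over a finite field. To find these modules, one has to study the algebra $kB(G,G)$ over a field $k$ of positive characteristic. The simple $kB(G,G)$-modules are the non-zero evaluations $S_{H,V}(G)$ of the simple biset functors, where $H$ is a subquotient of $G$ and $V$ is a simple $k\Out(H)$-module \cite{Bo1,BST1}. The problem is to decide which evaluations are non-zero and to compute them.

Bouc, Stancu and Th\'evenaz \cite{BST1} express $\dim S_{H,V}(G)$ through the rank of a bilinear form, but this rank has been computed only in special cases. Bouc obtained formulas when $H$ is a $B$-group, $V$ is trivial and $|G|$ is invertible in $k$ \cite[Theorem~5.5.4]{Bo2}. In characteristic zero, he also treated primitive modules $V$ \cite[Proposition~20]{Bo1} and the trivial module for a group $H$ of prime power order~\cite{Bo3}. In \cite{BST2} there is a closed formula, over any field, for groups $G$ in which all sections isomorphic to $H$ are minimal. It has the same shape as Webb's formula for global Mackey functors~\cite{We}. Rognerud \cite{Ro} has shown how strongly the structure of $kB(G,G)$ depends on the vanishing of the evaluations.

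In this paper we solve the problem for every finite group $G$ and every positive characteristic $p$ not dividing~$|G|$. Thus we determine all the simple modules of $B(G,G)[1/|G|]$. The algebra $kB(G,G)$ is then usually far from semi-simple, and the groups $\Out(H)$ may well have order divisible by~$p$.

The solution uses a new parametrization of the simple functors. Recall that Bouc attaches a number $m_{K,N}$ to every normal subgroup $N$ of a group~$K$. We call a group $U$ \emph{closed} if $m_{X\rtimes U,X}=0$ in $k$ for every chief factor $X$ of~$U$. When $U$ is solvable, this means that
$$|H^1(U,X)|\equiv|H^0(U,X)| \pmod p$$
for every chief factor~$X$. Our main result, Theorem~\ref{main}, labels the simple functors by pairs $(U,W)$, where $U$ is closed and $W$ is a simple $k\Out(U)$-module on which certain explicit relative traces vanish. The functor $S^{U,W}$ with this label satisfies
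$$S^{U,W}(G)\;\cong\;\bigoplus_R \Tr_1^{\Gamma_R}(W)\,.$$
Here $R$ runs over the subgroups of $G\times U$ which project onto $U$ and satisfy $m_{R,R\cap G}\neq0$, up to the action of $G\times\Aut(U)$, and $\Gamma_R$ is the stabilizer in $\Out(U)$ of the conjugacy class of~$R$. The usual label $(H,V)$ can be read off from $(U,W)$. The group $U$ is an extension of $H$ by a product of chief factors, and $|U|\le |H|^{p+1}$. The formula takes the simple $k\Out(U)$-modules as input, and this cannot be avoided: already for elementary abelian $q$-groups, the answer determines the dimensions of all the simple $kGL_n(q)$-modules for infinitely many~$n$.

There are two steps. First we replace the form of \cite{BST1}, which records coefficients of bisets, by a form which records marks. This form is diagonal in the basis of primitive idempotents, but it gives a simple functor only for suitable pairs $(U,W)$. The second step shows that in characteristic $p$ every simple functor comes from such a pair. It rests on a congruence between $m_{K,N}$ and a number of generating tuples, which forces a simple functor to live on groups with boundedly many generators.

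The use of idempotents and of the numbers $m_{K,N}$ goes back to \cite{Bo1}, and Lemma~\ref{link} below is a variant of a computation in \cite[Section~3]{Bo3}. The basis of idempotents also underlies the ghost algebra of Boltje and Danz~\cite{BD}. Knop \cite{Kn} uses an analogous diagonal form for his tensor categories of relations, and he specializes these categories by counting tuples. The new point here is that, in positive characteristic, forms of this kind account for all the simple functors. The second step fails in characteristic zero, and the idempotents are not available when $p$ divides~$|G|$. We do not treat these two cases.

Section~2 fixes notation. The bilinear form and the functors $S^{U,W}$ are constructed in Section~3. In Section~4 we bound the groups on which a simple functor lives. Section~5 contains the group theory needed for the classification, which is proved in Section~6. In Section~7 we return to $kB(G,G)$, and we show in particular that the dimensions of its simple modules are multiplicities of projective modules in permutation modules. Section~8 is devoted to examples.

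\section{Biset functors and idempotents}

Throughout, $k$ is a field of characteristic $p>0$. Apart from groups of automorphisms, \emph{all groups are finite of order prime to~$p$}. A biset functor is a $k$-linear functor from the biset category of these groups to $k$-vector spaces. We refer to \cite{Bo2} for the elementary bisets. We use the fact that a transitive biset is a composite $\Ind\,\Inf\,\Iso\,\Def\,\Res$, together with the following results of \cite[Section~3]{BST1}.

\begin{proposition}\label{known}
Let $S$ be a simple biset functor.
\begin{enumerate}
\item Let $H$ be a group of minimal order such that $V=S(H)$ is non-zero. Then $V$ is a simple $k\Out(H)$-module, and the transitive $(H,H)$-bisets other than isomorphisms act on it by zero. The pair $(H,V)$ is unique up to isomorphism and determines $S=S_{H,V}$.
\item Every non-zero element of an evaluation of $S$ generates $S$.
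\item The module $S(G)$ is either zero or simple, and every simple $kB(G,G)$-module is the evaluation of a unique simple functor.
\end{enumerate}
\end{proposition}

We identify $(K,K')$-bisets with $(K\times K')$-sets. A subgroup of $K\times K'$ is \emph{subdirect} if both projections $\pr_1$ and $\pr_2$ map it onto. For $\theta\in\Aut(K)$, the biset $\Iso_\theta$ has stabilizer $\Delta_\theta=\{(\theta(x),x)\mid x\in K\}$, and we write $\Delta$ when $\theta$ is the identity. A surjective homomorphism $a:K\to Q$ defines bisets $\Inf_a\in kB(K,Q)$ and $\Def_a\in kB(Q,K)$.

The Burnside algebra $kB(P)$ of a group $P$ has a basis of idempotents
\begin{equation}\label{idem}
e_R^P=\frac1{|N_P(R)|}\sum_{L\le R}|L|\,\mu(L,R)\,P/L\,,
\end{equation}
indexed by the conjugacy classes of subgroups $R$, where $\mu$ is the M\"obius function of the subgroup lattice. The mark of $e_R^P$ is $1$ at the conjugates of $R$ and $0$ at the other subgroups. When $P=K\times K'$, we view $e_R=e_R^P$ as an element of $kB(K,K')$.

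We also need the idempotent of $kB(K,K)$ associated with $e_K^K$ (see \cite[Section~2.5]{Bo2}), namely
$$\eps_K=\frac1{|K|}\sum_{L\le K}|L|\,\mu(L,K)\Ind_L^K\Res_L^K\,.$$
It commutes with automorphisms, and $\eps_K\Ind_L^K$ and $\Res_L^K\eps_K$ are zero for $L<K$. On $kB(K,K')$, composition with $\eps_K$ is multiplication by the inflation of $e_K^K$. Hence $\eps_Ke_R$ is equal to $e_R$ if $\pr_1(R)=K$ and is zero otherwise, and similarly on the right. In particular $\eps_K\Iso_\theta=|Z(K)|\,e_{\Delta_\theta}$. For a biset functor $F$, we put
$$F^\circ(K)=\eps_KF(K)\,.$$

For a normal subgroup $N$ of $K$, set
$$m_{K,N}=\frac1{|K|}\sum_{LN=K}|L|\,\mu(L,K)\in k\,,$$
where $L$ runs over subgroups of $K$. If $M\le N$ are both normal, then $m_{K,N}=m_{K,M}\,m_{K/M,N/M}$. If $N$ is an abelian minimal normal subgroup with $c$ complements, then $m_{K,N}=1-c/|N|$. See Propositions 5.3.1 and 5.6.4 in \cite{Bo2}.

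\begin{lemma}\label{push}
Let $a:K\to Q$ and $b:K\to Q'$ be surjective homomorphisms. Let $R$ be the image and $N$ the kernel of $(a,b):K\to Q\times Q'$. Then
$$\Def_a\,\eps_K\Inf_b=m_{K,N}\,|N_{Q\times Q'}(R):R|\;e_R\,.$$
\end{lemma}

\begin{proof}
The biset $\Def_a\Ind_L^K\Res_L^K\Inf_b$ is transitive, with stabilizer $(a,b)(L)$. So the left hand side is obtained from $e_K^K$ by deflating to $K/N\cong R$ and then inducing to $Q\times Q'$. By \cite[Theorem~5.2.4]{Bo2}, deflation gives $m_{K,N}\,e_R^R$, and induction maps $e_R^R$ to $|N_{Q\times Q'}(R):R|\,e_R$.
\end{proof}

\section{A bilinear form defined by marks}

In this section we fix a group $U$ and construct some functors whose evaluations are explicit. Everything in this section holds in characteristic zero as well.

The subgroups of $G\times U$ which project onto $U$ are the groups
$$R=R(K,T,\varphi)=\{(x,u)\in K\times U\mid xT=\varphi(u)\}\,,$$
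where $T\trianglelefteq K\le G$ and $\varphi:U\to K/T$ is a surjective homomorphism. We identify $T$ with the kernel of $R\to U$, and we call $R$ \emph{admissible} if $m_{R,T}\ne0$ in~$k$.

The group $\Out(U)$ permutes the conjugacy classes of these subgroups by composition with~$\varphi$. We let $\Gamma_R$ be the stabilizer of the class of $R$. It consists of the $\theta$ such that $\varphi\theta$ and $\varphi$ differ by conjugation by an element of $N_G(K,T)$. For any surjection $\varphi:U\to Q$, we let $\Gamma_\varphi$ be the group of all $\theta\in\Out(U)$ such that $\varphi\theta$ and $\varphi$ differ by an inner automorphism of~$Q$. Thus $\Gamma_\varphi\le\Gamma_R$, with equality if $K=G$. We write $\Tr_1^\Gamma$ for the action of $\sum_{\gamma\in\Gamma}\gamma$ on a $k\Gamma$-module.

For $\alpha,\beta\in kB(G,U)$, define $\langle\alpha,\beta\rangle$ to be the mark of $\alpha\op\beta\in kB(U,U)$ at the diagonal subgroup~$\Delta$.

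\begin{lemma}\label{diagonal}
The idempotents $e_R$ form an orthogonal basis of $kB(G,U)$ for this form. Moreover $\langle e_R,e_R\rangle\ne0$ if and only if $R$ projects onto $U$ and is admissible.
\end{lemma}

\begin{proof}
If $\alpha$ and $\beta$ are bisets, then $\langle\alpha,\beta\rangle$ is the number of $G$-orbits of $\alpha\times\beta$ which are fixed by $U$. So it suffices to prove that, for any $(G\times U)$-set $Z$,
$$|(G\backslash Z)^U|=\frac1{|G|}\sum_{\pr_2(R)=U}|R\cap G|\;m_{R,R\cap G}\;|Z^R|\,.$$
We may assume that $Z=(G\times U)/P$. Both sides vanish unless $\pr_2(P)=U$, and in that case the left hand side is~$1$. By definition, $|R\cap G|\,m_{R,R\cap G}$ is the sum of the terms $\mu(L,R)\,|L\cap G|$ over the subgroups $L\le R$ which project onto $U$. By M\"obius inversion, the sum of these numbers over the subgroups $R$ of a conjugate of $P$ is $|P\cap G|$. So the right hand side is $|Z|\,|P\cap G|/|G|=1$.
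\end{proof}

We now define a map of $k\Out(U)$-bimodules
$$\lambda:kB(U,U)\to k\Out(U)\,,\qquad \lambda(\gamma)=\frac1{|Z(U)|}\sum_{\theta\in\Out(U)}|\gamma^{\Delta_\theta}|\;\theta\,,$$
where $|\gamma^{\Delta_\theta}|$ denotes the mark of $\gamma$ at $\Delta_\theta$. It sends $\Iso_\theta$ to $\theta$, and it sends $e_R$ to zero unless $R$ is the graph of an automorphism. Hence $\lambda(\gamma)=\lambda(\eps_U\gamma)=\lambda(\gamma\eps_U)$. In general $\lambda$ is not a ring homomorphism. For $\alpha,\beta\in kB(G,U)$, we have
\begin{equation}\label{lambda}
\lambda(\alpha\op\beta)=\frac1{|Z(U)|}\sum_{\theta\in\Out(U)}\langle\alpha\Iso_\theta,\beta\rangle\,\theta\,.
\end{equation}

Let $W$ be a simple $k\Out(U)$-module. The elements $\sum_i\beta_i\otimes w_i$ such that
$$\sum_i\lambda(\alpha\op\beta_i)\,w_i=0\qquad\text{for all }\alpha\in kB(G,U)$$
form a subfunctor of $G\mapsto kB(G,U)\otimes_{k\Out(U)}W$. We denote the quotient functor by $S^{U,W}$.

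\begin{theorem}\label{formula}
For every group $G$, there is an isomorphism
$$S^{U,W}(G)\;\cong\;\bigoplus_R\Tr_1^{\Gamma_R}(W)\,,$$
where $R$ runs over the admissible subgroups of $G\times U$, up to the action of $G\times\Aut(U)$. The subspace $(S^{U,W})^\circ(G)$ corresponds to the terms $R=R(G,T,\varphi)$.
\end{theorem}

\begin{proof}
Let $R$ run over representatives of the $\Out(U)$-orbits on conjugacy classes of subgroups of $G\times U$. Every element of $kB(G,U)\otimes_{k\Out(U)}W$ has the form $\sum_Re_R\otimes w_R$. To test whether it vanishes in $S^{U,W}(G)$, it suffices to use the elements $\alpha=e_R$, because replacing $\alpha$ by $\alpha\Iso_\theta$ multiplies $\lambda(\alpha\op\beta)$ on the left by $\theta^{-1}$.

By Lemma~\ref{diagonal} and \eqref{lambda}, the element $\lambda(e_R\op e_{R'})$ is zero unless $R=R'$ and $R$ is admissible. In that case it is a non-zero multiple of $\sum_{\theta\in\Gamma_R}\theta$. So $\sum_Re_R\otimes w_R$ vanishes in $S^{U,W}(G)$ if and only if $\Tr_1^{\Gamma_R}(w_R)=0$ for every admissible~$R$. This gives the isomorphism. The last statement follows from the value of $\eps_Ge_R$.
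\end{proof}

\begin{corollary}\label{consequences}
Let $S=S^{U,W}$.
\begin{enumerate}
\item If $\varphi:U\to Q$ is surjective and $\Tr_1^{\Gamma_\varphi}(W)\ne0$, then $S^\circ(Q)\ne0$.
\item If $K/N\cong U$ and $m_{K,N}\ne0$, then $S^\circ(K)\ne0$.
\item Any group $H$ of minimal order such that $S(H)\ne0$ is a quotient of $U$, and it has minimal order among the images of the surjections $\varphi$ as in~(1). Moreover $S(H)\cong\bigoplus_\varphi\Tr_1^{\Gamma_\varphi}(W)$, where $\varphi$ runs over the surjections $U\to H$ up to $\Aut(U)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), the subgroup $R(Q,1,\varphi)$ is admissible. For (2), take $R(K,N,\varphi)\cong K$, where $\varphi$ is an isomorphism, so that $\Gamma_\varphi=1$. For (3), suppose that $R(K,T,\varphi)$ contributes to $S(H)$. Since $\Gamma_\varphi\le\Gamma_R$, we have $\Tr_1^{\Gamma_\varphi}(W)\ne0$. Then $S(K/T)\ne0$ by (1), so $K=H$ and $T=1$.
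\end{proof}

We call the pair $(U,W)$ \emph{terminal} if $\Tr_1^{\Gamma_\varphi}(W)=0$ for every admissible subgroup $R(U,T,\varphi)$ of $U\times U$ with $T\ne1$. By Theorem~\ref{formula}, this means that $(S^{U,W})^\circ(U)$ is reduced to the subspace $\eps_U\otimes W\cong W$.

\begin{proposition}\label{terminal}
\begin{enumerate}
\item If $(U,W)$ is terminal, then $S^{U,W}$ is a simple functor.
\item Let $S$ be a simple functor such that $W=S^\circ(U)$ is non-zero. Suppose that $e_R$ acts by zero on $S(U)$ for every subdirect subgroup $R$ of $U\times U$ which is not the graph of an automorphism. Then $W$ is a simple $k\Out(U)$-module, $(U,W)$ is terminal, and $S\cong S^{U,W}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor is generated by $\eps_U\otimes W$, because $e_R=e_R\eps_U$ for admissible~$R$. Let $u=\sum_i\beta_i\otimes w_i$ be non-zero in $S^{U,W}(G)$, and choose $\alpha$ such that $\sum_i\lambda(\alpha\op\beta_i)w_i\ne0$. Since $\lambda(\eps_U\gamma)=\lambda(\gamma)$, the element $\eps_U\alpha\op u$ is non-zero. It lies in $\eps_U\otimes W$, which is a simple $k\Out(U)$-module. Hence $u$ generates the whole functor.

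(2)  For $\gamma\in kB(U,U)$, the element $\eps_U\gamma\eps_U$ acts on $W$ as $\lambda(\gamma)$, as one checks on the basis elements $e_R$. Since $S(U)$ is a simple module, $W$ is simple over $\eps_UkB(U,U)\eps_U$, hence over $k\Out(U)$. By Proposition~\ref{known}, the map $\beta\otimes w\mapsto\beta w$ from $kB(G,U)\otimes_{k\Out(U)} W$ to $S(G)$ is surjective, and an element $u\in S(G)$ is zero if and only if $\eps_U\alpha\op u=0$ for all~$\alpha$. So the kernel of this map is the subspace which defines $S^{U,W}(G)$. Finally $(U,W)$ is terminal because $S^\circ(U)=W$.
\end{proof}

\section{The support of a simple functor}

We now use the assumption that $p$ is positive. The first statement of the next lemma is Gasch\"utz's count of generating tuples \cite{Ga}, read modulo~$p$.

\begin{lemma}\label{lifts}
Let $N\trianglelefteq K$ and let $t$ be a positive integer with $t\equiv1\pmod{p-1}$. The number of lifts of a generating $t$-tuple of $K/N$ to a generating $t$-tuple of $K$ does not depend on the tuple, and it is equal to $|N|\,m_{K,N}$ in~$k$. Consequently, if $m_{K,N}\ne0$, then:
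\begin{enumerate}
\item if $K/N$ can be generated by $t$ elements, so can $K$;
\item the group of automorphisms of $K$ which normalize $N$ and induce the identity on $K/N$ has order prime to~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup $L$ with $LN=K$ contains exactly $|L\cap N|^t$ lifts of the given tuple, and the other subgroups contain none. So the number of generating lifts is $\sum_{LN=K}\mu(L,K)\,|L\cap N|^t$. By Fermat's theorem, $|L\cap N|^t$ is equal in $k$ to $|L\cap N|=|L||N|/|K|$. This proves the formula, and (1) follows. For (2), take $t$ large and note that the group in question acts freely on the generating lifts.
\end{proof}

\begin{lemma}\label{link}
Let $S=S_{H,V}$ be a simple functor.
\begin{enumerate}
\item The space $S^\circ(K)$ is the sum of the subspaces $\eps_K\Inf_f V$, where $f$ runs over the surjections $K\to H$. No non-zero element of $S^\circ(K)$ is killed by all the maps $\Def_f$.
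\item Let $R$ be a subdirect subgroup of $K\times K'$ such that $e_R:S(K')\to S(K)$ is non-zero. Then $S^\circ(R)\ne0$. Moreover, there are surjections $g:K\to H$ and $f:K'\to H$ such that the maps $a=g\pr_1$ and $b=f\pr_2$ from $R$ to $H$ have the following properties.
\begin{enumerate}
\item[(i)] We have $m_{R,M}\ne0$, where $M=\Ker a\cap\Ker b$.
\item[(ii)] The image of $(a,b)$ is $\{(nh,h)\mid n\in N,\ h\in H\}$, where $N$ is a product of minimal normal subgroups of $H$, possibly trivial.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $S(K)$ is spanned by the images of $V$ under transitive $(K,H)$-bisets. Those which factor through a group smaller than $H$ kill $V$, and those induced from a proper subgroup of $K$ are killed by $\eps_K$. Only the bisets $\Inf_f$ remain. Dually, a non-zero element of $S^\circ(K)$ has a non-zero image under some transitive $(H,K)$-biset, and this must be one of the $\Def_f$.

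(2) By Lemma~\ref{push}, $e_R$ is a non-zero multiple of $\Def_{\pr_1}\eps_R\Inf_{\pr_2}$. Hence $S^\circ(R)\ne0$. Since $e_R=\eps_Ke_R\eps_{K'}$, part (1) provides $g$ and $f$ such that $\Def_a\eps_R\Inf_b$ acts non-trivially on~$V$. By Lemma~\ref{push} again, this element is a multiple of $m_{R,M}\,e_L$, where $L$ is the image of $(a,b)$. This proves~(i).

By \eqref{idem} and Proposition~\ref{known}, the group $L$ contains a graph $\Delta_\theta$ such that $\mu(\Delta_\theta,L)\ne0$. Replacing $f$ by $\theta f$, we may assume that $\theta$ is the identity. Then $L=\{(nh,h)\mid n\in N,\ h\in H\}$ for some normal subgroup $N$ of $H$. The interval $[\Delta,L]$ is isomorphic to the lattice of normal subgroups of $H$ contained in~$N$. Since its M\"obius number is non-zero, $N$ is a join of atoms of this lattice.
\end{proof}

\begin{theorem}\label{bounded}
Let $S=S_{H,V}$ and suppose that $S^\circ(K)\ne0$. Then there are a surjection $f:K\to H$ and a normal subgroup $M$ of $K$, contained in $\Ker f$, such that $m_{K,M}\ne0$ and $|K/M|\le|H|^2$. In particular $K$ can be generated by $t$ elements, for any positive integer $t\ge2\log_2|H|$ with $t\equiv1\pmod{p-1}$.
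\end{theorem}

\begin{proof}
Apply Lemma~\ref{link} to the diagonal subgroup of $K\times K$, whose idempotent is a multiple of $\eps_K$. Then use Lemma~\ref{lifts}.
\end{proof}

\begin{corollary}\label{induction}
With $t$ as above, $S_{H,V}(G)$ is spanned by elements induced from subgroups with at most $t$ generators, and $\dim S_{H,V}(G)\le(|G||H|)^t\dim V$.
\end{corollary}

\begin{proof}
The decomposition of $1$ into primitive idempotents of $kB(G)$ shows that the identity of $kB(G,G)$ is a linear combination of the elements $\Ind_K^G\eps_K\Res_K^G$. At most $|G|^t$ subgroups $K$ contribute, and for each of them $\dim S^\circ(K)\le|H|^t\dim V$ by Lemma~\ref{link}.
\end{proof}

This is false in characteristic zero. There, the dimension of $S_{C_q\times C_q,k}(G)$ at a $q$-group $G$ is the number of conjugacy classes of non-cyclic subgroups~\cite{Bo3}, which is not bounded by any power of~$|G|$.

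\section{Elementary extensions}

In this section we describe the extensions of the minimal group which are needed for the classification.

For a chief factor $X$ of a group $K$, let $I_K(X)$ be the normal subgroup of elements which act on $X$ as inner automorphisms. We say that two chief factors $X$ and $Y$ have the same \emph{type} in the following two cases (compare \cite{JL}):
\begin{itemize}
\item they are abelian and isomorphic as $K$-modules;
\item they are non-abelian, $I_K(X)=I_K(Y)=I$, and there is an isomorphism $K/C_K(X)\to K/C_K(Y)$ which induces the identity on $K/I$.
\end{itemize}
Factors which are $K$-isomorphic have the same type, so every type occurs in every chief series. Factors of the same type have the same order. We write $\tau(K)$ for the number of types. If $H$ is a quotient of $K$, then two chief factors of $H$ have the same type in $H$ if and only if they do in $K$. Hence $\tau(H)\le\tau(K)$.

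We use the following facts about the Frattini subgroup $\Phi(K)$ and the generalized Fitting subgroup $F^*(K)$; see \cite[III.4]{Hu} and \cite[X.13]{HB}. An abelian normal subgroup which meets $\Phi(K)$ trivially has a complement. The group $F^*(K)$ is the intersection of all the $I_K(X)$, and it contains the socle of~$K$. If $\Phi(K)=1$, then $F^*(K)$ is a direct product of minimal normal subgroups.

\begin{lemma}\label{crown}
Let $M=N_1\times\dots\times N_r$, where the $N_i$ are minimal normal subgroups of $K$ of the same type, and suppose that $M\cap\Phi(K)=1$.
\begin{enumerate}
\item If $r=p$, then $K$ has an automorphism of order $p$ inducing the identity on $K/M$.
\item If $r=1$ and $M$ has the type of a chief factor $X$ of $U=K/M$, then $K\cong X\rtimes U$, by an isomorphism which maps $M$ to~$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is abelian, then $K\cong N_1^r\rtimes K/M$, and both statements are clear. Otherwise, put $I=I_K(N_1)$ and $L=K/C_K(N_1)$. Then $M\le I$, and $K$ embeds in the product of $K/M$ and the groups $K/C_K(N_i)\cong L$. Its image lies in the fibre product of $K/M$ and $r$ copies of $L$ over $K/I$, and comparing orders shows that it is equal to this fibre product. Permuting the copies of $L$ gives~(1).

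For $r=1$, this description shows that $K$ is determined by $U$ and by the type of~$M$. Now (2) follows, because the normal subgroup $X$ of $X\rtimes U$ has the same type as the chief factor $X$ of~$U$.
\end{proof}

We say that $K$ is an \emph{elementary extension} of $H$ if $H$ is isomorphic to a quotient of $K$ and
$$\tau(K)=\tau(H)\,,\qquad |\Phi(K)|=|\Phi(H)|\,.$$
This definition does not refer to a particular surjection.

\begin{lemma}\label{elementary}
Let $f:K\to H$ be surjective with kernel $T$, and suppose that $\tau(K)=\tau(H)$.
\begin{enumerate}
\item We have $f(\Phi(K))=\Phi(H)$. Hence $K$ is an elementary extension of $H$ if and only if $T\cap\Phi(K)=1$. In that case $T$ is a direct product of minimal normal subgroups of~$K$.
\item Suppose that $f$ factors through a quotient $Q$ of $K$. Then $K$ is an elementary extension of $H$ if and only if $K$ is one of $Q$ and $Q$ is one of~$H$.
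\end{enumerate}
\end{lemma}

\begin{proof}
Every type of $K$ comes from $H$, so $F^*(K)=f^{-1}(F^*(H))$. Use bars for images in $\bar K=K/\Phi(K)$. Write $F^*(\bar K)=A\times E$, where $A$ and $E$ are the products of the abelian and of the non-abelian minimal normal subgroups respectively. Then $\bar T=(\bar T\cap A)\times(\bar T\cap E)$. Let $C$ be a complement of $A$ in $\bar K$. It contains $E$, because $C\cap AE$ is a complement of the central subgroup $A$ in $A\times E$, and $E$ is perfect.

The Frattini subgroup of $\bar K/\bar T\cong H/f(\Phi(K))$ is $\Phi(H)/f(\Phi(K))$. It is nilpotent and contained in the image of $F^*(K)$, hence in the image of $A$. So it is the image of a submodule $Y$, where $A=Y\times(\bar T\cap A)\times B$ as a $\bar K$-module. The image of $C(\bar T\cap A)B$ is a complement to this Frattini subgroup, which is therefore trivial. Thus $f(\Phi(K))=\Phi(H)$. If $T\cap\Phi(K)=1$, then $T$ is $K$-isomorphic to $\bar T$, and this proves~(1).

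In (2), we have $\tau(K)=\tau(Q)=\tau(H)$, and then $|\Phi(K)|\ge|\Phi(Q)|\ge|\Phi(H)|$ by~(1). The statement follows.
\end{proof}

\begin{lemma}\label{stable}
Let $K$ and $K'$ be elementary extensions of $H$, with surjections $g:K\to H$ and $f:K'\to H$. Let $R$ be a subdirect subgroup of $K\times K'$ such that $a=g\pr_1$ and $b=f\pr_2$ satisfy condition~(ii) of Lemma~\ref{link}. Then $R$ is an elementary extension of~$H$.
\end{lemma}

\begin{proof}
Every chief factor of $R$ is $R$-isomorphic to a chief factor of $K$ or of $K'$. So it has the type of a chief factor of $H$, viewed in $R$ through $a$ or through~$b$. The maps $a$ and $b$ agree modulo $N$, and $N\le I_H(X)$ for every chief factor $X$ of $H$. Hence $X$ gives the same type of $R$ through $a$ as through $b$. Thus $\tau(R)=\tau(H)$.

Let $L$ be the image of $(a,b)$. Every normal subgroup $N_1\times1$ of $L$ contained in $N\times1$ has a complement, namely $(N_2\times1)\Delta$, where $N=N_1\times N_2$ with $N_2\trianglelefteq H$. So $(N\times1)\cap\Phi(L)=1$.

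Now let $x\in\Ker b\cap\Phi(R)$. Its image in $L$ lies in $(N\times1)\cap\Phi(L)$, so $a(x)=1$. Then $\pr_1(x)\in\Ker g\cap\Phi(K)$ and $\pr_2(x)\in\Ker f\cap\Phi(K')$. Both groups are trivial, so $x=1$. We conclude by Lemma~\ref{elementary}.
\end{proof}

Recall that a group $U$ is \emph{closed} if $m_{X\rtimes U,X}=0$ in $k$ for every chief factor $X$ of~$U$. For abelian $X$ we have
$$m_{X\rtimes U,X}=1-\frac{|Z^1(U,X)|}{|X|}=1-\frac{|H^1(U,X)|}{|H^0(U,X)|}\,,$$
which gives the criterion stated in the introduction.

\begin{lemma}\label{closed}
The group $U$ is closed if and only if $m_{K,N}=0$ whenever $K$ is an elementary extension of $U$ and $N$ is a non-trivial normal subgroup with $K/N\cong U$.
\end{lemma}

\begin{proof}
The groups $X\rtimes U$ are elementary extensions of $U$, so the condition is sufficient. Conversely, let $U$ be closed and choose a chief factor $N/M$ of $K$. Then $K/M$ is an elementary extension of $U$ by Lemma~\ref{elementary}, so it has the form $X\rtimes U$ by Lemma~\ref{crown}. Hence $m_{K,N}=m_{K,M}\,m_{X\rtimes U,X}=0$.
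\end{proof}

\section{Classification of simple functors}

We can now prove the main result. A simple $k\Out(U)$-module $W$ is called \emph{reduced} if $\Tr_1^{\Gamma_\varphi}(W)=0$ for every surjection $\varphi:U\to Q$ such that $U$ is not an elementary extension of~$Q$.

\begin{theorem}\label{main}
The map $(U,W)\mapsto S^{U,W}$ is a bijection from the isomorphism classes of pairs consisting of a closed group $U$ and a reduced simple $k\Out(U)$-module $W$, onto the isomorphism classes of simple biset functors. For every group $G$,
$$S^{U,W}(G)\;\cong\;\bigoplus_R\Tr_1^{\Gamma_R}(W)\,,$$
where $R$ runs over the admissible subgroups of $G\times U$, up to the action of $G\times\Aut(U)$.

If $S^{U,W}\cong S_{H,V}$, then $(H,V)$ is given by Corollary~\ref{consequences}\,(3). The group $U$ is the largest elementary extension $K$ of $H$ such that $S_{H,V}^\circ(K)\ne0$, and $|U|\le|H|^{p+1}$.
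\end{theorem}

We call $U$ the \emph{maximal group} of the simple functor. The formula is Theorem~\ref{formula}, and the rest of the proof is divided into three lemmas.

\begin{lemma}\label{size}
Let $S=S_{H,V}$ and let $K$ be an elementary extension of $H$ such that $S^\circ(K)\ne0$. Then $|K|\le|H|^{p+1}$.
\end{lemma}

\begin{proof}
Take $f$ and $M$ as in Theorem~\ref{bounded}. By Lemma~\ref{elementary}, $M$ is a direct product of minimal normal subgroups of $K$, and $M\cap\Phi(K)=1$. If $p$ of the factors had the same type, then Lemma~\ref{crown}\,(1) would contradict Lemma~\ref{lifts}\,(2). So each type occurs at most $p-1$ times in~$M$. All these types occur in a chief series of $H$, so $|M|\le|H|^{p-1}$. Finally $|K/M|\le|H|^2$.
\end{proof}

\begin{lemma}\label{surjective}
Every simple functor is isomorphic to $S^{U,W}$ for some closed group $U$ and some reduced simple module~$W$.
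\end{lemma}

\begin{proof}
Let $S=S_{H,V}$. Since $S^\circ(H)=V\ne0$, Lemma~\ref{size} allows us to choose an elementary extension $U$ of $H$, of maximal order subject to the condition that $W=S^\circ(U)$ is non-zero.

Let $R$ be a subdirect subgroup of $U\times U$ such that $e_R$ acts non-trivially on $S(U)$. By Lemmas \ref{link} and \ref{stable}, $R$ is an elementary extension of $H$ and $S^\circ(R)\ne0$. So $|R|=|U|$ by maximality, and $R$ is the graph of an automorphism. By Proposition~\ref{terminal}, $W$ is simple and $S\cong S^{U,W}$.

If $X$ is a chief factor of $U$, then $X\rtimes U$ is a larger elementary extension of~$H$, so $S^\circ(X\rtimes U)=0$. By Corollary~\ref{consequences}\,(2), this forces $m_{X\rtimes U,X}=0$. Thus $U$ is closed.

Finally, let $\varphi:U\to Q$ be a surjection with $\Tr_1^{\Gamma_\varphi}(W)\ne0$. Then $S^\circ(Q)\ne0$ by Corollary~\ref{consequences}\,(1), so $H$ is a quotient of $Q$ by Lemma~\ref{link}\,(1). By Lemma~\ref{elementary}\,(2), $U$ is an elementary extension of~$Q$. Thus $W$ is reduced.
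\end{proof}

\begin{lemma}\label{injective}
Let $U$ be closed and let $W$ be reduced. Then $S=S^{U,W}$ is simple and $S^\circ(U)\cong W$. If $H$ is its minimal group, then $U$ is an elementary extension of $H$, and every elementary extension $K$ of $H$ with $S^\circ(K)\ne0$ is a quotient of~$U$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $R=R(K,T,\varphi)$ be an admissible subgroup of $K\times U$, and suppose that both $K$ and $U$ are elementary extensions of $Q=K/T$. The two maps from $R$ to $Q$ coincide. So $R$ is an elementary extension of $Q$ by Lemma~\ref{stable}, hence of $U$ by Lemma~\ref{elementary}\,(2). Since $U$ is closed and $m_{R,T}\ne0$, Lemma~\ref{closed} gives $T=1$.

Let $R(U,T,\varphi)$ be admissible with $\Tr_1^{\Gamma_\varphi}(W)\ne0$. Since $W$ is reduced, $U$ is an elementary extension of $U/T$, and so $T=1$ by the observation. Thus $(U,W)$ is terminal, $S$ is simple, and $S^\circ(U)\cong W$. By Corollary~\ref{consequences}\,(3) and because $W$ is reduced, $U$ is an elementary extension of~$H$.

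Now let $K$ be an elementary extension of $H$ with $S^\circ(K)\ne0$. By Theorem~\ref{formula}, there is an admissible subgroup $R(K,T,\varphi)$ with $\Tr_1^{\Gamma_\varphi}(W)\ne0$. Put $Q=K/T$. Then $S^\circ(Q)\ne0$, so $H$ is a quotient of $Q$. By Lemma~\ref{elementary}\,(2), both $K$ and $U$ are elementary extensions of~$Q$. The observation gives $T=1$, so $\varphi$ maps $U$ onto~$K$.
\end{proof}

Lemma~\ref{injective} shows that the map of Theorem~\ref{main} is well defined and that $S^{U,W}$ determines the pair $(U,W)$. The map is surjective by Lemma~\ref{surjective}, and the bound on $|U|$ is Lemma~\ref{size}. This completes the proof of Theorem~\ref{main}.

\begin{remark}
Theorem~\ref{formula} applies to every terminal pair, and sometimes $(H,V)$ itself is terminal. This happens if $\Tr_1^{\Gamma_\varphi}(V)=0$ for every surjection $\varphi$ from $H$ onto a proper quotient. Then $S^{H,V}=S_{H,V}$ by Corollary~\ref{consequences}, and
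$$S_{H,V}(G)\cong\bigoplus_{(K,T)}V^{N_G(K,T)}\,,$$
where $(K,T)$ runs over the conjugacy classes of sections of $G$ with $K/T\cong H$ and $m_{K,T}\ne0$. This is the analogue in characteristic $p$ of Bouc's formula for primitive modules \cite[Proposition~20]{Bo1}.
\end{remark}

\section{Simple modules for the double Burnside ring}

We now fix a group $G$. The minimal group of a simple functor which does not vanish at $G$ has order at most $|G|$. So Theorem~\ref{main} and Proposition~\ref{known} give the following classification and vanishing criterion.

\begin{theorem}\label{modules}
The simple $kB(G,G)$-modules, up to isomorphism and without repetition, are the modules $S^{U,W}(G)$, where $U$ is closed, $W$ is reduced, and $\Tr_1^{\Gamma_R}(W)\ne0$ for at least one admissible subgroup $R$ of $G\times U$. Every such $U$ has order at most $|G|^{p+1}$, and
$$\dim S^{U,W}(G)=\sum_R\dim\Tr_1^{\Gamma_R}(W)\,,$$
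where $R$ runs over the admissible subgroups, up to the action of $G\times\Aut(U)$.
\end{theorem}

There is a second form of the classification. It uses larger groups, but it needs no condition on $W$ and no admissibility condition.

Let $\V$ be the class of quotients of subgroups of finite direct powers of $G$. For each $t$, let $F_t$ be the group of maps $G^t\to G$ generated by the $t$ projections. It is the free group of rank $t$ in~$\V$. Since $F_t$ is finite, $\V$ contains only finitely many groups with $t$ generators. We call $U\in\V$ \emph{saturated} if $m_{K,N}=0$ whenever $K\in\V$, $N\ne1$ and $K/N\cong U$.

\begin{theorem}\label{saturated}
Suppose that $k$ is algebraically closed. The simple $kB(G,G)$-modules are in bijection with the isomorphism classes of pairs $(U,P)$, where $U\in\V$ is saturated and $P$ is an indecomposable projective summand of the permutation $k\Out(U)$-module
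$$k[\Hom(U,G)/G]\,.$$
The dimension of the simple module is the multiplicity of $P$ as a direct summand of this permutation module.
\end{theorem}

\begin{proof}
Let $U$ be saturated and let $K\in\V$. A subgroup of $K\times U$ which projects onto $U$ is admissible if and only if it is the graph of a homomorphism $U\to K$. So $(U,W)$ is terminal for every simple module $W$. Moreover, the groups $K\in\V$ with $(S^{U,W})^\circ(K)\ne0$ are quotients of $U$, and $(S^{U,W})^\circ(U)\cong W$. Hence the simple functor $S^{U,W}$ determines $(U,W)$.

Conversely, let $S$ be a simple functor with $S(G)\ne0$. Its minimal group lies in $\V$. By Theorem~\ref{bounded}, we can choose $U\in\V$ of maximal order such that $W=S^\circ(U)$ is non-zero. A subdirect subgroup $R$ of $U\times U$ lies in $\V$, so by Lemma~\ref{link} the element $e_R$ acts by zero unless $R$ is a graph. By Proposition~\ref{terminal} we get $S\cong S^{U,W}$, and $U$ is saturated by Corollary~\ref{consequences}\,(2).

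Now put $\Gamma=\Out(U)$ and $M=k[\Hom(U,G)/G]$. Then $M$ is the direct sum of the modules $k[\Gamma/\Gamma_R]$, with $R$ as in Theorem~\ref{formula}. Therefore
$$\dim S^{U,W}(G)=\dim\Tr_1^\Gamma\Hom_k(M,W)\,.$$
The right hand side is the dimension of the space of homomorphisms $M\to W$ which factor through a projective module, hence through the projective cover $P$ of $W$. Any lift $M\to P$ of a non-zero such homomorphism is surjective, so it splits. It follows that this dimension is the multiplicity of $P$ as a summand of~$M$.
\end{proof}

The saturated groups are dual to Bouc's $B$-groups. Recall that $B$ is a \emph{$B$-group over $k$} if $m_{B,N}=0$ for every non-trivial normal subgroup~$N$. Every group $K$ has a largest quotient $B$-group $\beta(K)$, unique up to isomorphism, and $m_{K,N}\ne0$ if and only if $\beta(K)\cong\beta(K/N)$ \cite[Theorem~5.4.11]{Bo2}.

\begin{proposition}
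The map $U\mapsto\beta(U)$ is a bijection from the isomorphism classes of saturated groups in $\V$ onto those of $B$-groups over $k$ in~$\V$.
\end{proposition}

\begin{proof}
Let $B\in\V$ be a $B$-group. By Lemma~\ref{lifts}, the groups $K\in\V$ with $\beta(K)\cong B$ have a bounded number of generators. One of maximal order is saturated, so the map is surjective.

Suppose that $U$ and $U'$ are saturated with $\beta(U)\cong B\cong\beta(U')$, and choose surjections from both groups onto~$B$. Fix a generating $t$-tuple $y$ of $U'$, where $t\equiv1\pmod{p-1}$. By Lemma~\ref{lifts}, the number of generating tuples $x$ of $U$ having the same image in $B$ as $y$ is prime to~$p$. Each pair $(x,y)$ generates a subdirect subgroup $R$ of $U\times U'$, so some $R$ arises from a number of tuples $x$ which is prime to~$p$. This number counts the generating lifts of $y$ to $R$, so $R$ is admissible by Lemma~\ref{lifts}. Since $U'$ is saturated, $R$ is the graph of a surjection $U'\to U$. By symmetry, $U\cong U'$.
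\end{proof}

Theorem~\ref{saturated} has the shape of Brou\'e's description \cite{Br} of the summands of a permutation module. The next result explains why. It is an analogue for bisets of Knop's specialization \cite{Kn}.

\begin{proposition}
Let $t\ge2\log_2|G|$ be a positive integer with $t\equiv1\pmod{p-1}$. Then
$$kB(G,G)\;\cong\;\End_{k\Aut(F_t)}\big(k[\Hom(F_t,G)/G]\big)\,.$$
\end{proposition}

\begin{proof}
We identify $\Hom(F_t,G)$ with $G^t$. For $\alpha\in kB(G,G)$ and $x,y\in G^t$, let $\kappa_\alpha(x,y)$ be $1/|G|$ times the mark of $\alpha$ at the subgroup of $G\times G$ generated by the pairs $(x_i,y_i)$.

Let $\alpha$ and $\beta$ be bisets. Then $|G|\,\kappa_{\alpha\beta}(x,z)$ counts the orbits of the middle group $G$ on $\alpha\times\beta$ which are fixed by all the pairs $(x_i,z_i)$. Such an orbit, with point stabilizer of order $s$, contributes $s^{t-1}=1$ to $|G|\sum_y\kappa_\alpha(x,y)\kappa_\beta(y,z)$, and the other orbits contribute zero. Hence $\kappa_{\alpha\beta}=\kappa_\alpha\kappa_\beta$.

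Every subgroup $R$ of $G\times G$ is a quotient of $F_t$, and $\Aut(F_t)$ is transitive on the surjections $F_t\to R$. Indeed, by Lemma~\ref{lifts}, every generating $t$-tuple of $R$ lifts along a given surjection to a generating tuple of $F_t$, and this tuple defines an automorphism. So the matrices $\kappa_{e_R}$ form a basis of the space of matrices which are invariant under $G\times G\times\Aut(F_t)$. As $|G|$ is invertible in $k$, this space is the required endomorphism algebra.
\end{proof}

\section{Examples}

We start with two cases in which the results can be compared with earlier ones.

\begin{example}
The trivial group is closed, and $S^{1,k}=S_{1,k}$. The admissible subgroups are the subgroups $K$ of $G$ with $m_{K,K}\ne0$. So $\dim S_{1,k}(G)$ is the number of conjugacy classes of cyclic subgroups whose number of generators is prime to~$p$, as in~\cite{Bo1}.
\end{example}

\begin{example}
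Let $p\ge7$. The group $C_3$ is closed, and the sign module $k_-$ is reduced. Hence $\dim S_{C_3,k_-}(G)$ is the number of conjugacy classes of sections $(K,T)$ such that $K/T\cong C_3$, $m_{K,T}\ne0$, and $N_G(K,T)$ does not invert $K/T$. Since $m_{A_4,V_4}=0$, this number is $1$ for $G=A_4$ and $0$ for $G=A_5$, in agreement with Examples 13.4 and 13.5 of~\cite{BST1}.
\end{example}

The next example shows that the modular representations of the maximal group cannot be eliminated from the answer.

\begin{example}
Let $q\ne p$ be a prime and let $e$ be the order of $q$ modulo $p$. The elementary extensions of a non-trivial elementary abelian $q$-group are the larger elementary abelian $q$-groups. For $n\ge1$, the group $U=C_q^n$ is closed if and only if $n\equiv1\pmod e$. Every simple $kGL_n(q)$-module $W$ is then reduced, except for the trivial module when $n=1$ and $e>1$. Theorem~\ref{main} gives
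$$\dim S^{U,W}(C_q^m)=\sum_{j=0}^n\binom mj_{\!q}\,\dim\Tr_1^{\Gamma_j}(W)\,,$$
where $\Gamma_j$ is the stabilizer in $GL_n(q)$ of a surjection $C_q^n\to C_q^j$. These dimensions, for varying $m$, determine each term of the sum. In particular they determine the last one, which is $\dim W$.

Take $q=2$, $p=3$ and $n=3$, with $k$ algebraically closed. The simple $kGL_3(2)$-modules have dimensions $1,3,3,6,7$, and the dimensions of the traces are as follows.
$$\begin{array}{c|ccccc}
\dim W&1&3&3&6&7\\ \hline
\Gamma_0&0&0&0&0&0\\
\Gamma_1&0&0&0&1&0\\
\Gamma_2&1&0&0&3&1\\
\Gamma_3&1&3&3&6&7
\end{array}$$
The module of dimension $6$ gives the functor $S_{C_2,k}$. Its maximal group is therefore $C_2^3$, and
$$\dim S_{C_2,k}(C_2^m)=\binom m1_{\!2}+3\binom m2_{\!2}+6\binom m3_{\!2}\,.$$
The modules of dimensions $1$ and $7$ give the two simple functors with minimal group $C_2^2$.
\end{example}

Non-abelian chief factors bring in the symmetric groups in a similar way.

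\begin{example}
Let $p\ge7$. The elementary extensions of $A_5$ are the groups $U=A_5^n$, and here $X\rtimes U\cong A_5\times U$. The supplements of the first factor are the subgroups $L\times U$ with $L\le A_5$, and the graphs of the $120n$ surjections $U\to A_5$. These graphs are maximal subgroups of index $60$. Hence
$$m_{A_5\times U,A_5}=m_{A_5,A_5}-2n=-2n\,,$$
and $U$ is closed if and only if $p$ divides $n$. In that case every simple module $W$ for $\Out(U)=C_2\wr S_n$ is reduced, and
$$(S^{U,W})^\circ(A_5^j)\cong\Tr_1^{C_2\wr S_{n-j}}(W)\qquad(0\le j\le n)\,.$$
For $n=p$ and $W=k$, the first non-zero term is the one with $j=1$. So the functor is $S_{A_5,k}$, and its maximal group is $A_5^p$.
\end{example}

\end{document}
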